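\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\bR}{\mathbb R}
\newcommand{\bC}{\mathbb C}
\newcommand{\bH}{\mathbb H}
\newcommand{\sH}{\mathsf H}
\newcommand{\gB}{\mathfrak B}
\newcommand{\A}{\mathcal A}
\newcommand{\K}{\mathcal K}
\newcommand{\ssp}{\sigma_S}
\newcommand{\ip}[2]{\langle #1|#2\rangle}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title[Slice functional calculus without normality]{Continuous slice functional calculus\\ for arbitrary bounded operators\\ in quaternionic Hilbert spaces}
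\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We remove the normality assumption from the continuous slice functional calculus of Ghiloni, Moretti and Perotti. Every bounded operator on a quaternionic Hilbert space has a unique continuous calculus on a natural algebra of intrinsic slice functions. This calculus has norm at most $2+\sqrt2$, satisfies the spectral map theorem, and is the known one when the operator is normal. The key result is an inequality of Crouzeix type on the quaternionic numerical range itself, which in general is not convex. For general slice functions and any left scalar multiplication the bound is $4+2\sqrt2$. It drops to $4$ on the convex hull of the numerical range and to $2$ for normal operators, and these two values are optimal. In particular, the quaternionic Crouzeix problem has a positive answer, with best constant between $4$ and $4+2\sqrt2$.
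\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $\sH\ne\{0\}$ be a quaternionic Hilbert space and let $\gB(\sH)$ be the real algebra of its bounded right linear operators. For normal $T\in\gB(\sH)$, Ghiloni, Moretti and Perotti defined $f(T)$ for every continuous intrinsic slice function $f$ on the spherical spectrum $\ssp(T)$. They proved that $f\mapsto f(T)$ is an isometric $^*$--homomorphism with the spectral map property \cite[Theorem 7.4]{GMP}. They also extended it to a bounded linear map on all continuous slice functions, by means of a left scalar multiplication adapted to $T$.

The theory was later carried over to Borel functions and to unbounded normal operators \cite{ACK,GMP2}, and to spectral operators \cite{Ga,HSX}. For an arbitrary operator one has the slice regular calculus of \cite{CSS}. It requires regularity on a neighborhood of the spectrum, and the bound given by its Cauchy formula depends on the operator and on the contour.

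Here we construct a calculus for \emph{every} $T\in\gB(\sH)$, with an absolute bound, which contains \cite[Theorem 7.4]{GMP} as the normal case.

\subsection{The numerical range, a key result and the main theorems}
The \emph{numerical range} of $T$ is
\[
W(T):=\{\ip u{Tu}\in\bH \mid u\in\sH,\ \|u\|=1\}.
\]
On complex Hilbert spaces, Crouzeix \cite{Cr} proved that $\|p(T)\|$ is at most an absolute constant times the supremum of the polynomial $|p|$ on the numerical range. The constant was lowered to $1+\sqrt2$ in \cite{CP}, and to the optimal value $2$ by Jin \cite{Jin} and by Lorist and Schwenninger \cite{LS}. For vector and matrix polynomials, see \cite{ACV,Looi,OAI}. These results rest on the convexity of the complex numerical range. Over $\bH$ the set $W(T)$ need not be convex, and they give estimates only on its convex hull, where a polynomial can be arbitrarily larger (Remark \ref{rem:examples}). Our key result dispenses with the convex hull.

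\medskip
\noindent\textbf{Theorem \textit{W}.} \emph{Let $T\in\gB(\sH)$, let $p_1,\dots,p_d$ be polynomials with real coefficients and let $u\in\sH$. Then}
\[
\sum_{l=1}^d\|p_l(T)u\|^2\le(2+\sqrt2)^2\,\|u\|^2\sup_{q\in W(T)}\sum_{l=1}^d|p_l(q)|^2 .
\]
\emph{If the supremum is taken on $\conv W(T)$, then $2+\sqrt2$ can be replaced by $2$.}
\medskip

The last assertion is known, being a consequence of the complex results just quoted. Our proof includes it.

Write $T=T_n\oplus T_c$, where $T_n$ is the restriction of $T$ to the largest reducing subspace on which it is normal, and put
\[
\Sigma(T):=\ssp(T)\cup\overline{W(T_c)}.
\]
Let $\A(T)$ be the space of continuous slice functions on $\Sigma(T)$ which are slice regular in the interior of $\overline{W(T_c)}$, and let $\A_\bR(T)$ be the algebra of the intrinsic ones. If $T$ is normal, then $\Sigma(T)=\ssp(T)$ and no regularity is required. Define
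\begin{equation}\label{eq:gamma}
\gamma(T):=\begin{cases}
1&\text{if $T$ is normal,}\\
2&\text{if $T$ is not normal and $\overline{W(T_c)}$ is convex,}\\
2+\sqrt2&\text{otherwise.}
\end{cases}
\end{equation}

In \emph{Theorem \ref{thm:A}} we prove that there is exactly one continuous unital homomorphism $\A_\bR(T)\ni f\mapsto f(T)\in\gB(\sH)$ sending the identity function to $T$, and that
\[
\|f(T)\|\le\gamma(T)\|f\|_\infty,\qquad \ssp(f(T))=f(\ssp(T)).
\]
In \emph{Theorem \ref{thm:B}} we extend this calculus to $\A(T)$, for an arbitrary left scalar multiplication, with the bound $2\gamma(T)$. \emph{Proposition \ref{prop:sharp}} shows that the factor $2$ cannot be avoided, even for self--adjoint operators, and that no absolute constant smaller than $4$ is possible.

\subsection{Significance of the results and what remains open}
Krishna \cite[Section 4]{Kr} asked whether there is an absolute constant $R_\bH$ such that $\|p(T)\|\le R_\bH\sup_{W(T)}|p|$ for all quaternionic matrices $T$ and all polynomials $p$ with quaternionic coefficients. He conjectured that $R_\bH=4$. Corollary \ref{cor:K} shows that such a constant exists, that the best one lies in $[4,4+2\sqrt2]$, and that it is exactly $4$ when $W(T)$ is replaced by its convex hull.

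We do not determine the best constants for non--convex numerical ranges. The best constant in Theorem \textit{W} lies in $[2,2+\sqrt2]$. We expect it to be $2$, which would give $R_\bH=4$, but we have not proved this.

The proof of Theorem \textit{W} uses the operator double--layer potential of Delyon and Delyon \cite{DD}. On a non--convex contour this potential is not positive. That lower bounds for it can replace positivity is an idea of Crouzeix and Greenbaum \cite{CG}, developed further in \cite{PT}. The new point is Proposition \ref{prop:negative}: along the boundary of a quaternionic numerical range the negative part of the potential has rank at most one, and its total trace is bounded by an angle. We combine this with the telescoping argument of \cite{LS}, which we adapt to signed potentials.

\section{Operators, spectrum and numerical range}

We follow the conventions of \cite{GMP}. Scalars act on the right and $\ip uv$ is right linear in $v$. A subset of $\bH$ is \emph{circular} if it is invariant under all maps $q\mapsto\bar cqc$ with $|c|=1$. We will use the fact that every imaginary quaternion has the form $\bar c\,i\,c$ with $c\in\bH$.

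\subsection{The underlying complex space}
Identify $\bC$ with $\bR+\bR i\subset\bH$. Denote by $\sH_\bC$ the complex Hilbert space obtained from $\sH$ by setting $zu:=uz$ for $z\in\bC$ and
\[
(u|v):=a+bi\quad\text{if }\ip uv=a+bi+cj+dk .
\]
The norm is unchanged and the map $u\mapsto uj$ is antiunitary. The elements of $\gB(\sH)$ are the bounded operators of $\sH_\bC$ commuting with this map, and their adjoints in the two senses coincide.

\emph{Complex multiples of operators, the trace $\tr$, the spectrum $\sigma$ and the Hermitian part $\re G:=(G+G^*)/2$ always refer to $\sH_\bC$.}

Recall that $\ssp(T)$ is the circular set of those $q\in\bH$ for which $T^2-2\re(q)T+|q|^2$ is not invertible. For $q=z\in\bC$ this operator is $(T-z)(T-\bar z)$, and $u\mapsto uj$ intertwines the two factors. Hence
\begin{equation}\label{eq:spec}
\ssp(T)\cap\bC=\sigma(T).
\end{equation}

\subsection{The numerical range}
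Given $T\in\gB(\sH)$, we set $A:=(T+T^*)/2$, $S:=(T-T^*)/2$ and
\[
\K=\K(T):=\overline{W(T)}\cap\bC,\qquad \K^\pm:=\{z\in\K\mid\pm\im z\ge0\}.
\]
The real and imaginary parts of $\ip u{Tu}$ are $\ip u{Au}$ and $\ip u{Su}$. Since $\ip{uc}{Tuc}=\bar c\ip u{Tu}c$, the set $W(T)$ is circular. In particular $W(T^*)=W(T)$, and $\K^-$ is the mirror image of $\K^+$.

We need the theorem of So and Thompson \cite{ST}: \emph{the intersection of the numerical range of a quaternionic matrix with the closed upper half--plane of $\bC$ is convex}. The following facts are also known (see e.g.\ \cite{CDM}).

\begin{proposition}\label{prop:W}
For every $T\in\gB(\sH)$ we have:
\begin{itemize}
\item[(a)] $\sigma(T)\subset\K$.
\item[(b)] $(u|Tu)\in\conv\K$ if $\|u\|=1$.
\item[(c)] $\K^+$ is convex and $\bC\setminus\K$ is connected.
\item[(d)] $\K^+$ meets $\bR$ if $\dim\sH\ge2$.
\end{itemize}
\end{proposition}

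\begin{proof}
(a) If $z\in\bC\setminus\K$ and $\|u\|=1$, then $\|Tu-uz\|\ge|\ip u{Tu}-z|\ge\operatorname{dist}(z,W(T))>0$. The same holds for $T^*$ and $\bar z$, so $T-z$ is invertible.

(b) The number $(u|Tu)$ lies on the segment joining the two points $\ip u{Au}\pm i|\ip u{Su}|$ of $\K$.

(c) Any two points of $W(T)$ belong to the numerical range of a finite dimensional compression of $T$, and that range is contained in $W(T)$. Thus $\K^+$ is convex by \cite{ST}. Each horizontal line then meets $\K$ in a possibly empty segment, so each point of $\bC\setminus\K$ is the origin of a half--line missing the compact set $\K$.

(d) By compression we may assume $\dim\sH=2$. Take a unit vector $e_1$ with $Se_1=e_1i\beta$, $\beta\in\bR$. If $\beta=0$, then $\ip{e_1}{Te_1}$ is real. Otherwise take a unit vector $e_2$ with $\ip{e_2}{e_1}=0$, and $c\in\bH$ with $\beta\,\bar c\,i\,c=-\ip{e_2}{Se_2}$. Then $u:=e_1c+e_2$ is non--zero and $\ip u{Su}=0$.
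\end{proof}

\section{Slice nature of the numerical range and the double--layer potential}

\emph{In this section $\sH$ has finite dimension and $T\in\gB(\sH)$ is fixed.} Thus $W(T)$ is compact.

\subsection{Supporting lines}
A line supporting $\K^+$ may cut through $\K^-$. Nevertheless it produces an eigenvector, as a supporting line of a complex numerical range does.

\begin{lemma}\label{lem:support}
Let $\K'$ be one of the sets $\K^\pm$, let $q\in\K'\setminus\bR$, and let $\nu\in\bC$ satisfy $\re(\bar\nu(z-q))\le0$ for all $z\in\K'$. If $e$ is a unit vector with $\ip e{Te}=q$, then
\[
\re\big(\bar\nu(T-q)\big)\,e=0 .
\]
\end{lemma}

\begin{proof}
For $u$ near $e$, write $\ip u{Tu}=a+bi+cj+dk$ and put
\[
\varphi(u):=a+i\operatorname{sgn}(\im q)\sqrt{b^2+c^2+d^2}.
\]
By circularity, $\varphi(u)/\|u\|^2\in\K'$. As $u\to e$, we have $b\to\im q\ne0$ and $c,d=O(\|u-e\|)$. Hence $\varphi(u)=(u|Tu)+O(\|u-e\|^2)$. Therefore the Hermitian form of $\re(\bar\nu(T-q))$ is bounded above by $O(\|u-e\|^2)$ near $e$. It vanishes at $e$, so its differential at $e$ is zero.
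\end{proof}

\begin{lemma}\label{lem:hyperplane}
Let $\nu=\sin\theta-i\cos\theta$ with $0<\theta<\pi/2$, and let $q\in\K^+\setminus\bR$ satisfy $\re(\bar\nu(z-q))\le0$ for all $z\in\K^+$. Then the form $h(u):=(u|\re(\bar\nu(T-q))u)$ is non--positive on a complex hyperplane of $\sH_\bC$.
\end{lemma}

\begin{proof}
Consider the self--adjoint operator $Q:=A\sin\theta-\re(\bar\nu q)\in\gB(\sH)$. We have $\re(\bar\nu(T-q))u=Qu+(Su)i\cos\theta$, whence
\begin{equation}\label{eq:h}
h(u)\le\ip u{Qu}+|\ip u{Su}|\cos\theta\qquad(u\in\sH).
\end{equation}
The hypothesis, applied to $z=(\ip u{Au}+i|\ip u{Su}|)/\|u\|^2$, reads
\begin{equation}\label{eq:supp}
\ip u{Qu}\le|\ip u{Su}|\cos\theta\qquad(u\in\sH).
\end{equation}

Let $e$ be a unit vector with $\ip e{Te}=q$ and let $\beta:=\im q>0$. Lemma \ref{lem:support} gives $Qe=-(Se)i\cos\theta$. Since $\ip e{Se}=i\beta$, we get $\ip e{Qe}=\beta\cos\theta$. The subspace $V:=\{v\in\sH\mid\ip v{Se}=0\}$ has complex codimension two and does not contain $e$. If $v\in V$, then also $\ip v{Qe}=0$. Hence, for $u=ec+v$ with $c\in\bH$,
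\[
\ip u{Su}=\beta\,\bar c\,i\,c+\ip v{Sv},\qquad \ip u{Qu}=\beta|c|^2\cos\theta+\ip v{Qv}.
\]
Choose $c$ so that $\ip u{Su}=0$. Then $\beta|c|^2=|\ip v{Sv}|$, and \eqref{eq:supp} becomes
\[
\ip v{Qv}+|\ip v{Sv}|\cos\theta\le0 .
\]
By \eqref{eq:h}, $h\le0$ on $V$. Since $e$ lies in the kernel of $h$, we have $h\le0$ on the hyperplane $V\oplus e\,\bC$.
\end{proof}

\subsection{The negative part of the double--layer potential}
By a \emph{contour} we mean a positively oriented, piecewise $C^1$ Jordan curve $\Gamma\subset\bC$ which is symmetric about $\bR$ and surrounds $\sigma(T)$. Let $s$ be the arc length and $\nu$ the outer unit normal, so that $d\zeta=i\nu\,ds$. The \emph{double--layer potential} of $T$ is
\[
D(\zeta):=\frac1\pi\re\big(\nu(\zeta-T)^{-1}\big)\qquad(\zeta\in\Gamma).
\]
Cauchy's formula gives $\int_\Gamma D\,ds=2$. Write $D=D_+-D_-$ for the decomposition into positive and negative parts, and define
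\[
\tau(\Gamma):=\frac12\int_\Gamma\tr D_-\,ds .
\]
The map $u\mapsto uj$ intertwines $D(\zeta)$ and $D(\bar\zeta)$. Consequently
\begin{equation}\label{eq:sym}
D_-(\bar\zeta)(uj)=(D_-(\zeta)u)j .
\end{equation}
Moreover, if $G:=\zeta-T$, then
\begin{equation}\label{eq:congr}
\pi\,(Gu|D(\zeta)Gu)=\re\big(\bar\nu(u|Gu)\big).
\end{equation}
By Proposition \ref{prop:W}(b), it follows that
\begin{equation}\label{eq:pos}
D(\zeta)\ge0\quad\text{if }\re(\bar\nu(\zeta-z))\ge0\text{ for all }z\in\K .
\end{equation}

\begin{proposition}\label{prop:negative}
Suppose that $\dim\sH\ge2$. For $\varepsilon>0$, the boundary $\Gamma_\varepsilon$ of the $\varepsilon$--neighborhood of $\K$ in $\bC$ is a contour, and
\[
\limsup_{\varepsilon\to0}\tau(\Gamma_\varepsilon)\le1 .
\]
\end{proposition}

\begin{proof}
We proceed in three steps.

\emph{Step I. The curve.} In the closed upper half--plane, the distances from $\K$ and from $\K^+$ coincide. By Proposition \ref{prop:W}, the open $\varepsilon$--neighborhood of $\K^+$ is convex and meets $\bR$, and its boundary is of class $C^1$. The part of this boundary in the closed upper half--plane is an arc $\Gamma^+$ with real endpoints, and $\Gamma_\varepsilon$ is the union of $\Gamma^+$ and its mirror image. Hence $\Gamma_\varepsilon$ is a contour.

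Parametrize $\Gamma^+$ by arc length, starting from its right endpoint, and write $\zeta'(s)=e^{i\theta(s)}$. Then $\nu=\sin\theta-i\cos\theta$. The normal $-i$ occurs only below $\bR$, so $\theta$ can be taken continuous and non--decreasing with values in $(0,2\pi)$. Each point of $\Gamma^+$ has the form $\zeta=q+\varepsilon\nu$, where $q\in\K^+$ and
\begin{equation}\label{eq:q}
\re(\bar\nu(z-q))\le0\qquad(z\in\K^+).
\end{equation}
If $\pi/2\le\theta\le3\pi/2$, then $\im\nu\ge0$. In this case \eqref{eq:q} holds on $\K^-$ as well, and $D\ge0$ by \eqref{eq:pos}.

Thus $D_-$ is carried by the two arcs $\{\theta<\pi/2\}$ and $\{\theta>3\pi/2\}$ and by their mirror images. Mirror images give equal contributions to $\tau$, by \eqref{eq:sym}. The substitution $(T,\zeta,\nu)\mapsto(-T,-\zeta,-\nu)$ preserves $D$ and exchanges left and right. It is therefore enough to prove that
\begin{equation}\label{eq:goal}
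\int_{\{\theta<\pi/2\}}\tr D_-\,ds\le\frac12+o(1)\qquad(\varepsilon\to0).
\end{equation}
We may assume that this arc is not empty. It corresponds to an interval $[0,s_1)$ with $\theta(s_1)=\pi/2$. On it $\im q\ge\varepsilon\cos\theta>0$, so Lemma \ref{lem:hyperplane} applies.

\emph{Step II. A pointwise bound.} For $s\in[0,s_1]$ and $z\in\K^-$, the number $\zeta(s)-z$ has modulus at least $\varepsilon$ and an argument $\psi_z(s)\in[0,\pi]$. We have
\begin{equation}\label{eq:angles}
\re(\bar\nu(\zeta-z))=|\zeta-z|\sin(\theta-\psi_z),\qquad \psi_z'=\frac{\sin(\theta-\psi_z)}{|\zeta-z|}.
\end{equation}
Hence $\psi:=\max_{z\in\K^-}\psi_z$ is a Lipschitz function. Put
\[
U:=\{s\in[0,s_1)\mid\psi(s)>\theta(s)\}.
\]
On $[0,s_1)\setminus U$ we have $D\ge0$, by \eqref{eq:pos}, \eqref{eq:q} and \eqref{eq:angles}. We claim that
\begin{equation}\label{eq:pointwise}
\pi\tr D_-(\zeta(s))\le-\psi'(s)\quad\text{for almost every }s\in U .
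\end{equation}

Fix $s\in U$, and put $G:=\zeta-T$ and $g(u):=\re(\bar\nu(u|Gu))$. With $h$ as in Lemma \ref{lem:hyperplane}, $g(u)=\varepsilon\|u\|^2-h(u)$, so $g$ is positive definite on a hyperplane. By \eqref{eq:congr}, $D_-(\zeta)$ has rank at most one.

Choose $q'\in\K^-$ with $\psi_{q'}(s)=\psi(s)$, and a unit vector $e$ with $\ip e{Te}=q'$. By \eqref{eq:angles},
\[
g(e)=\re(\bar\nu(\zeta-q'))=-|\zeta-q'|\sin(\psi-\theta)<0 .
\]
In view of \eqref{eq:q}, $q'\notin\K^+$, so $q'$ is not real. The maximality of $\psi_{q'}(s)$ gives $\re(ie^{-i\psi}(z-q'))\le0$ for all $z\in\K^-$. Since $e^{-i\psi}(\zeta-q')$ is real, Lemma \ref{lem:support} yields $\re(ie^{-i\psi}G)\,e=0$. Thus $Ge$ is a unimodular complex multiple of $G^*e$.

Let $Y:=\{y\mid(y|Ge)=0\}$. By what we have just seen, $(e|Gy)=0$ for $y\in Y$. Since $(e|Ge)=\zeta-q'\ne0$, each vector can be written as $u=\lambda e+y$ with $\lambda\in\bC$ and $y\in Y$, and then
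\[
g(u)=|\lambda|^2g(e)+g(y),\qquad (e|Gu)=\lambda(\zeta-q').
\]
We have $g(y)\ge0$, because otherwise $g$ would be negative definite on a plane. Therefore
\[
\pi\,(Gu|D(\zeta)Gu)\ge|\lambda|^2g(e)\ge-\frac{\sin(\psi-\theta)}{|\zeta-q'|}\,\|Gu\|^2=\psi_{q'}'(s)\,\|Gu\|^2 .
\]
This shows that $\pi\tr D_-(\zeta)\le-\psi'_{q'}(s)$. The function $\psi-\psi_{q'}$ has a minimum at $s$. Hence $\psi'(s)=\psi_{q'}'(s)$ whenever $s>0$ and $\psi'(s)$ exists, and \eqref{eq:pointwise} is proved.

\emph{Step III. Integration.} Assume $U\ne\emptyset$. By \eqref{eq:pointwise}, the continuous function $\psi-\theta$ is positive and non--increasing on each component of the relatively open set $U$. So each component contains its left endpoint, and $U=[0,s_*)$ for some $s_*\le s_1$. Consequently
\begin{equation}\label{eq:int}
\pi\int_0^{s_1}\tr D_-\,ds\le\psi(0)-\psi(s_*)\le\pi-\theta(s_*).
\end{equation}

Fix a point $q_0\in\K^+$ of maximal real part, independently of $\varepsilon$. For $s<s_1$, inequality \eqref{eq:q} with $z=q_0$ gives $\im q_0\ge\im q>0$. Furthermore,
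\begin{align*}
\re(\bar\nu(\zeta-\bar q_0))&=\varepsilon-(\re q_0-\re q)\sin\theta-(\im q_0+\im q)\cos\theta\\
&\le\varepsilon-\im q_0\,\cos\theta .
\end{align*}
If $s_*<s_1$, then $s_*\notin U$ and the left--hand side is non--negative at $s_*$. Thus $0\le\cos\theta(s_*)\le\varepsilon/\im q_0$. This is also true if $s_*=s_1$. Hence $\theta(s_*)\to\pi/2$ as $\varepsilon\to0$, and \eqref{eq:int} implies \eqref{eq:goal}.
\end{proof}

\section{The norm estimate}

Step I of the next proof is the argument of \cite[Lemma 1]{LS}, written for columns of functions (compare \cite[Lemma 2.1]{Looi}). Steps II and III handle the negative part of the potential, using the fact that its integral is quaternionic linear.

\begin{lemma}\label{lem:norm}
Let $\sH$ have finite dimension, let $\Gamma$ be a contour for $T\in\gB(\sH)$, and put $\tau:=\tau(\Gamma)$. Let $p_1,\dots,p_d$ be real polynomials with $\sum_l|p_l|^2\le1$ on $\Gamma$, and let $\kappa:=\|\sum_lp_l(T)^*p_l(T)\|^{1/2}$. Then:
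\begin{itemize}
\item[(a)] $\kappa\le2$ if $\tau=0$.
\item[(b)] $\kappa\le2+\sqrt2\max\{1,\tau\}$.
\end{itemize}
\end{lemma}

\begin{proof}
We may assume $\kappa>2$. For continuous $u,v:\Gamma\to\sH_\bC$, put
\[
B(u,v):=\int_\Gamma(u|Dv)\,ds .
\]
Define $B_\pm$ in the same way with $D_\pm$, and write $B_\pm(u):=B_\pm(u,u)$. Vectors are regarded as constant functions. For a polynomial $p$, the operator
\[
E(p):=\frac1{2\pi i}\int_\Gamma\overline{p(\zeta)}\,(\zeta-T)^{-1}d\zeta
\]
commutes with $T$, and Cauchy's formula gives
\begin{equation}\label{eq:E}
B(pu,v)=B(u,\bar pv)=(u|p(T)^*v)+(u|E(p)v)\qquad(u,v\in\sH_\bC).
\end{equation}

\emph{Step I. An identity.} Put $F_l:=p_l(T)$. Take a unit vector $x$ with $\sum_lF_l^*F_lx=\kappa^2x$, and set
\[
y_l:=\kappa^{-1}F_lx,\qquad y(\zeta):=\sum_l\overline{p_l(\zeta)}\,y_l .
\]
Then $\sum_l\|y_l\|^2=1$ and $\sum_lF_l^*y_l=\kappa x$. For a word $\alpha=(l_1,\dots,l_k)$ of length $|\alpha|=k\ge0$, let $p_\alpha:=p_{l_1}\cdots p_{l_k}$ and $x_\alpha:=p_\alpha(T)^*x$. On $\Gamma$ we have $\sum_{|\alpha|=k}|p_\alpha|^2\le1$. Minkowski's inequality, applied to the Cauchy integrals, shows that $\sum_{|\alpha|=k}\|x_\alpha\|^2$ and $\sum_{|\alpha|=k}\|E(p_\alpha)x\|^2$ are bounded independently of $k$. So the numbers
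\[
m_k:=\sum_{|\alpha|=k}\re(x_\alpha|E(p_\alpha)x)
\]
are bounded, and $m_0=1$. Since $F_l$ commutes with every $E(p)$, formula \eqref{eq:E} gives
\begin{align*}
m_k&=\sum_{|\alpha|=k}\big(\re B(p_\alpha x_\alpha,x)-\|x_\alpha\|^2\big),\\
\frac{m_{k+1}}\kappa&=\sum_{|\alpha|=k}\sum_l\re(x_\alpha|E(p_\alpha p_l)y_l)
=\sum_{|\alpha|=k}\big(\re B(p_\alpha x_\alpha,y)-\kappa\|x_\alpha\|^2\big).
\end{align*}
Define a continuous function $r$ on $\Gamma$ and a number $t\ge0$ by
\[
r:=\sum_{k\ge1}\kappa^{-k}\sum_{|\alpha|=k}p_\alpha x_\alpha,\qquad
t^2:=\frac1{\kappa-1}\sum_{k\ge1}\kappa^{-k}\sum_{|\alpha|=k}\|x_\alpha\|^2 .
\]
The telescoping identity $\sum_{k\ge0}\kappa^{-k}(m_k-m_{k+1}/\kappa)=1$ now reads
\begin{equation}\label{eq:identity}
\kappa-2+(\kappa-1)^2t^2=\re B(x+r,y-x).
\end{equation}

\emph{Step II. The negative mass.} By \eqref{eq:sym}, the positive operator $N:=\int_\Gamma D_-\,ds$ belongs to $\gB(\sH)$. Hence $N=\sum_kn_ke_k\ip{e_k}{\cdot\,}$ for a quaternionic orthonormal basis $\{e_k\}$ and numbers $n_k\ge0$. Each $n_k$ is counted twice in the complex trace, so $\sum_kn_k=\tau$. In particular $\|N\|\le\tau$. Define $a,b\ge0$ by
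\[
a^2:=(x|Nx),\qquad b^2:=\sum_l(y_l|Ny_l).
\]
Since $\ip x{y_l}=\kappa^{-1}\ip{F_l^*x}x$, we have $\sum_l|\ip x{y_l}|^2\le\kappa^{-2}\sum_l\|F_l^*x\|^2\le t^2$. Thus, for $c_0\in\bH$ and $c\in\bH^d$,
\[
\Big\|xc_0+\sum_ly_lc_l\Big\|^2\le|c_0|^2+|c|^2+2t|c_0||c|\le(1+t)(|c_0|^2+|c|^2).
\]
Passing to the adjoint of the map $(c_0,c)\mapsto xc_0+\sum_ly_lc_l$, we obtain
\[
|\ip x{e_k}|^2+\sum_l|\ip{y_l}{e_k}|^2\le1+t .
\]
Multiplying by $n_k$ and summing, we get $a^2+b^2\le\tau(1+t)$. Therefore
\begin{equation}\label{eq:ab}
(a+b)^2\le2\tau(1+t),\qquad a+b\le\sqrt{2\tau}\,(1+t/2).
\end{equation}

\emph{Step III. Conclusion.} We have $\int_\Gamma D_+\,ds=2+N$. The Cauchy--Schwarz inequality, applied at each point of $\Gamma$ to the sums defining $y$ and $r$, gives
\begin{align*}
B_-(x)&=a^2,&B_-(y)&\le b^2,&B_-(r)&\le\tau t^2,\\
B_+(x)&=2+a^2,&B_+(y)&\le2+b^2,&B_+(r)&\le(2+\tau)t^2 .
\end{align*}
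As the forms $B_\pm$ are positive semidefinite, it follows that
\begin{align*}
2\re B_+(x+r,y-x)&=B_+(y)-B_+(x)+B_+(r)-B_+(y-x-r)\\
&\le b^2-a^2+(2+\tau)t^2,\\
-\re B_-(x+r,y-x)&\le(a+t\sqrt\tau)(a+b).
\end{align*}
Hence the right--hand side of \eqref{eq:identity} is at most
\[
\tfrac12(a+b)^2+t\sqrt\tau\,(a+b)+(1+\tau/2)t^2 .
\]
Using \eqref{eq:ab} and $(\kappa-1)^2-1=\kappa(\kappa-2)$, we arrive at
\begin{equation}\label{eq:final}
(\kappa-2)(1+\kappa t^2)\le\tau\big(1+(1+\sqrt2)(t+t^2/2)\big).
\end{equation}
If $\tau=0$, this contradicts $\kappa>2$, which proves (a).

To prove (b), suppose $\kappa\ge2+\sqrt2$, so that $\sqrt2\,\kappa\ge2(1+\sqrt2)$. Since $t-\frac32t^2\le\frac16$ and $1+\frac16(1+\sqrt2)<\sqrt2$, we have
\[
1+(1+\sqrt2)(t+t^2/2)\le\sqrt2+2(1+\sqrt2)t^2\le\sqrt2\,(1+\kappa t^2).
\]
Then \eqref{eq:final} gives $\kappa\le2+\sqrt2\,\tau$.
\end{proof}

\begin{proof}[Proof of Theorem W]
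Let $u\ne0$, and let $m\ge1$ be at least the degree of each $p_l$. Compressing $T$ to the quaternionic span of $u,Tu,\dots,T^mu$ does not change the vectors $p_l(T)u$ and does not enlarge the numerical range. So we may assume that $\sH$ has finite dimension.

If $\dim\sH=1$, then $Tu=uq$ with $q\in W(T)$ and $p_l(T)u=u\,p_l(q)$, and there is nothing to prove. Otherwise, normalize the polynomials on $\Gamma_\varepsilon$, apply Lemma \ref{lem:norm}(b), and let $\varepsilon\to0$ using Proposition \ref{prop:negative}.

For the last assertion, use instead the boundary of the $\varepsilon$--neighborhood of $\conv\K$. On it $D\ge0$ by \eqref{eq:pos}, so Lemma \ref{lem:norm}(a) applies.
\end{proof}

\section{The algebra of slice functions of an operator}\label{sec:alg}

\emph{From now on $\sH$ has any dimension and $T\in\gB(\sH)$ is arbitrary.}

Let $\sH_n$ be the intersection of the kernels of the operators $(T^*T-TT^*)w$, where $w$ runs over all words in $T$ and $T^*$, the empty one included. It is the largest reducing subspace on which $T$ is normal. Put $\sH_c:=\sH_n^\perp$, and write $T=T_n\oplus T_c$ accordingly. A zero summand is given empty spectrum and empty numerical range. Set
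\[
\K_c:=\K(T_c),\qquad Z:=\Sigma(T)\cap\bC=\sigma(T)\cup\K_c .
\]
Let $\A_Z$ be the complex Banach algebra of continuous functions on $Z$ which are holomorphic in the interior of $\K_c$.

Call $h\in\A_Z$ \emph{symmetric} if $h(\bar z)=\overline{h(z)}$. Such a function is the stem of the intrinsic slice function $f$ on $\Sigma(T)$ given by
\[
f(\alpha+\jmath\beta):=\re h(\alpha+i\beta)+\jmath\im h(\alpha+i\beta)\qquad(\alpha,\beta\in\bR,\ \jmath^2=-1).
\]
These functions $f$ form the real Banach algebra $\A_\bR(T)$, with pointwise operations and the supremum norm. The correspondence $h\mapsto f$ is an isometric isomorphism of real algebras, and $h=f|_Z$.

Write $(\iota_0,\iota_1,\iota_2,\iota_3):=(1,i,j,k)$. As in \cite[Lemma 6.11]{GMP}, the elements of $\A(T)$ are the functions
\begin{equation}\label{eq:components}
f=\sum_{l=0}^3f_l\,\iota_l\qquad\text{with }f_l\in\A_\bR(T),
\end{equation}
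and the components $f_l$ are unique. Given $z\in Z$, put $v:=\sum_l\re f_l(z)\,\iota_l$ and $w:=\sum_l\im f_l(z)\,\iota_l$. Then $f(z)=v+iw$ and $f(\bar z)=v-iw$, so
\begin{equation}\label{eq:parallelogram}
\sum_{l=0}^3|f_l(z)|^2=|v|^2+|w|^2=\frac{|f(z)|^2+|f(\bar z)|^2}2\le\|f\|_\infty^2 .
\end{equation}

By Proposition \ref{prop:W}(c) and Mergelyan's theorem \cite[Theorem 20.5]{R1}, every $h\in\A_Z$ is a uniform limit of polynomials on $\K_c$. If $h$ is symmetric, we can take them real, replacing $p(z)$ by $\frac12\big(p(z)+\overline{p(\bar z)}\big)$.

\section{Continuous slice functional calculus for bounded operators}

\subsection{Intrinsic slice functions of an operator}
Recall the constant $\gamma(T)\le2+\sqrt2$ defined in \eqref{eq:gamma}.

\begin{theorem}\label{thm:A}
For every $T\in\gB(\sH)$ there is exactly one continuous homomorphism of real algebras
\[
\Psi_T:\A_\bR(T)\ni f\mapsto f(T)\in\gB(\sH)
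\]
such that:
\begin{itemize}
\item[(i)] $\Psi_T(1)$ is the identity operator.
\item[(ii)] $\Psi_T(\mathit{id})=T$, where $\mathit{id}(q)=q$.
\end{itemize}
It has the following additional properties.
\begin{itemize}
\item[(a)] $\|f(T)\|\le\gamma(T)\|f\|_\infty$. More generally, if $f_1,\dots,f_d\in\A_\bR(T)$ and $u\in\sH$, then both $\sum_l\|f_l(T)u\|^2$ and $\sum_l\|f_l(T)^*u\|^2$ are at most
\[
\gamma(T)^2\,\|u\|^2\max_Z\sum_l|f_l|^2 .
\]
\item[(b)] $\ssp(f(T))=f(\ssp(T))$ for every $f\in\A_\bR(T)$.
\item[(c)] If $T$ is normal, then $\A_\bR(T)$ consists of all continuous intrinsic slice functions on $\ssp(T)$, and $\Psi_T$ is the isometric $^*$--homomorphism of \cite[Theorem 7.4]{GMP}.
\end{itemize}
\end{theorem}

\begin{proof}
\emph{Step I. Uniqueness.} Each element of $\A_Z$ is uniquely of the form $h_1+ih_2$ with $h_1,h_2$ symmetric. So a continuous homomorphism satisfying (i) and (ii) extends to a continuous complex homomorphism $\Phi$ from $\A_Z$ to the bounded operators of $\sH_\bC$. Let $P$ be the orthogonal projection onto a subspace $M$ of $\sH_\bC$ reducing $T$. We claim that
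\begin{equation}\label{eq:local}
\Phi(h)P=P\Phi(h)=0\quad\text{if $h\in\A_Z$ and }\supp h\cap\sigma(T|_M)=\emptyset .
\end{equation}
For $z\notin\supp h$, the function $h_z:=h/(z-\mathit{id})$, extended by zero, belongs to $\A_Z$ and depends holomorphically on $z$. Moreover $\Phi(h_z)(z-T)=\Phi(h)$. Thus $\Phi(h_z)P$ and $\Phi(h)(z-T|_M)^{-1}P$ agree where both are defined. Together they form an entire function vanishing at infinity. By Liouville's theorem $\Phi(h)P=0$. The same argument with $P$ on the left completes the proof of \eqref{eq:local}.

Let $\Lambda$ be the difference of two such homomorphisms $\Phi$. It is bounded and linear, it vanishes on polynomials, it satisfies \eqref{eq:local}, and its values commute with $T$. We must show that $\Lambda=0$.

Given $h\in\A_Z$ and $\eta>0$, choose a polynomial $p$ with $|h-p|<\eta$ on $\K_c$. Choose a continuous $\chi:\bC\to[0,1]$, equal to $1$ near $\K_c$, with $|\chi(h-p)|\le\eta$ on $Z$. Then $h$ is within $\eta$ of $p+(1-\chi)(h-p)$. So it suffices to prove $\Lambda(h)=0$ when $\supp h\cap\K_c=\emptyset$.

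For such $h$, Proposition \ref{prop:W}(a) and \eqref{eq:local} show that $\Lambda(h)$ vanishes on $\sH_c$ and preserves $\sH_n$. By Fuglede's theorem \cite[Theorem 12.16]{R2}, it commutes with the spectral projections $P_\delta$ of the complex normal operator $T_n$. Take $\rho>0$ with $3\rho<\operatorname{dist}(\supp h,\K_c)$, and split $\sigma(T_n)$ into finitely many Borel sets $\delta$ of diameter at most $\rho$.

If the closure of $\delta$ misses $\supp h$, then $\Lambda(h)P_\delta=0$. Otherwise, pick a point $z_0$ common to both sets. Let $\chi:\bC\to[0,1]$ be continuous, equal to $1$ near the closure of $\delta$, and supported in the disc $|z-z_0|\le2\rho$. This disc misses $\K_c$, so $\chi|_Z\in\A_Z$. By \eqref{eq:local},
\[
\Lambda(h)P_\delta=\Lambda\big(\chi\,(h-h(z_0))\big)P_\delta .
\]
If $\omega$ is the modulus of continuity of $h$, we conclude that
\[
\|\Lambda(h)\|=\max_\delta\|\Lambda(h)P_\delta\|\le\|\Lambda\|\,\omega(2\rho).
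\]
Letting $\rho\to0$ gives $\Lambda(h)=0$.

\emph{Step II. Existence.} Let $f\in\A_\bR(T)$ and $h:=f|_Z$. Define $h(T_n)$ by the continuous functional calculus of complex normal operators. Being symmetric, $h$ is a uniform limit of real polynomials in $z$ and $\bar z$. Hence $h(T_n)$ is quaternionic linear.

Next, choose real polynomials $p_m\to h$ uniformly on $\K_c$. The modulus of a real polynomial has the same supremum on $W(T_c)$ as on $\K_c$. By Theorem \textit{W}, the operators $p_m(T_c)$ converge in norm to an operator $h(T_c)\in\gB(\sH_c)$, which does not depend on the chosen sequence. Put
\[
f(T):=h(T_n)\oplus h(T_c).
\]
This defines a homomorphism satisfying (i) and (ii).

The estimates in (a) hold on $\sH_n$ with constant $1$. On $\sH_c$ they follow by passing to the limit in Theorem \textit{W}, applied to $T_c$ and to $T_c^*$, which have the same numerical range. This proves (a), and with it the continuity of $\Psi_T$.

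The Hausdorff distance between the spectra of two commuting operators does not exceed the norm of their difference. Since $\sigma(T_c)\subset\K_c$, we get
\[
\sigma(h(T_c))=\lim_m p_m(\sigma(T_c))=h(\sigma(T_c)).
\]
The same equality holds for $T_n$, so $\sigma(f(T))=h(\sigma(T))$. By \eqref{eq:spec}, the two circular sets in (b) have the same intersection with $\bC$. Hence they are equal.

Finally, if $T$ is normal, then $\K_c=\emptyset$, and (c) follows from uniqueness.
\end{proof}

\begin{remark}\label{rem:examples}
(1) Some regularity is necessary when $T$ is not normal. Let $T=\left(\begin{smallmatrix}0&2\\0&0\end{smallmatrix}\right)$ on $\bH^2$, so that $W(T)$ is the closed unit ball. The functions $q^2\bar q/(|q|^2+1/m)$ converge uniformly to $q$, while $T^2=0\ne T$. So no continuous homomorphism defined on all continuous intrinsic slice functions sends $\mathit{id}$ to $T$. Since $\|T\|=2$, the constant $2$ in \eqref{eq:gamma} and in Theorem \textit{W} is optimal.

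(2) No estimate on the convex hull implies Theorem \textit{W}. The numerical range of $\operatorname{diag}(1+i,-1+i)$ is $\{q\in\bH\mid|\re q|\le|\im q|\le1\}$, whose distance from the point $1$ is $1/\sqrt2$. So the non--normal matrix $T=\left(\begin{smallmatrix}1+i&1/2\\0&-1+i\end{smallmatrix}\right)$ satisfies $1\notin W(T)$, although $1\pm i\in W(T)$. By Runge's theorem, there are real polynomials bounded by $1$ on $W(T)$ and arbitrarily large at $1\in\conv W(T)$.
\end{remark}

\subsection{General slice functions of an operator}
\emph{Fix any Hilbert basis $\mathcal N$ of $\sH$}, and let $L_qu:=\sum_{e\in\mathcal N}e\,q\ip eu$ be the left scalar multiplication it induces. No relation between $L$ and $T$ is assumed. For $f\in\A(T)$, decomposed as in \eqref{eq:components}, define
\[
f(T):=\sum_{l=0}^3f_l(T)L_{\iota_l}.
\]
If $T$ is normal and $L$ is adapted to $T$, this is the definition given in \cite[Section 7.4]{GMP}.

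\begin{theorem}\label{thm:B}
The map $\A(T)\ni f\mapsto f(T)$ is a real linear extension of $\Psi_T$ with the following properties.
\begin{itemize}
\item[(a)] $(gfc)(T)=g(T)f(T)L_c$ if $g\in\A_\bR(T)$ and $c\in\bH$. In particular, the polynomial $\sum_mq^mc_m$ is sent to $\sum_mT^mL_{c_m}$.
\item[(b)] $\|f(T)\|\le2\gamma(T)\|f\|_\infty\le(4+2\sqrt2)\|f\|_\infty$.
\item[(c)] If $f$ is a polynomial as in (a), then $\|f(T)\|\le4\sup_{\conv W(T)}|f|$.
\end{itemize}
\end{theorem}

\begin{proof}
Point (a) holds because $\Psi_T$ and $q\mapsto L_q$ are homomorphisms of real algebras. Since the operators $L_{\iota_l}$ are unitary,
\[
\|f(T)^*u\|\le\sum_{l=0}^3\|f_l(T)^*u\|\le2\Big(\sum_{l=0}^3\|f_l(T)^*u\|^2\Big)^{1/2}.
\]
Now (b) follows from Theorem \ref{thm:A}(a) and \eqref{eq:parallelogram}. Point (c) follows in the same way from the last assertion of Theorem \textit{W}, applied to $T^*$.
\end{proof}

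\subsection{Optimality of the constants}
Step II of the next proof shows that the constant $2$ is approached on a strip by intrinsic functions. That the complex constant of the strip equals $2$ is a result of Putinar and Tsikalas \cite{PT}, who obtain it from continuous weighted shifts; our operator is of the same kind.

\begin{proposition}\label{prop:sharp}
The following examples exist in finite dimension.
\begin{itemize}
\item[(a)] A self--adjoint $T$, a left scalar multiplication and $f\in\A(T)$ with $\|f\|_\infty=1$ and $\|f(T)\|=2$.
\item[(b)] For each $C<4$, an operator $T$, a left scalar multiplication and a polynomial $f$ with $\|f(T)\|>C\sup_{\conv W(T)}|f|$.
\end{itemize}
\end{proposition}

\begin{proof}
\emph{Step I.} Let $x_0,\dots,x_3$ be orthonormal vectors of $\sH$. We show that there is a left scalar multiplication with $L_{\iota_l}x_0=x_l$ for all $l$. In $\bH^4$, let $\xi:=\frac12(1,i,j,k)$. Since $\sum_m\bar\iota_m c\,\iota_m=4\re c$ for $c\in\bH$, the vectors $\iota_l\xi$ are orthonormal. Let $\Theta:\bH^4\to\sH$ be the linear isometry sending $\iota_l\xi$ to $x_l$. Any Hilbert basis of $\sH$ containing the image under $\Theta$ of the standard basis induces the required multiplication. For this choice,
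\begin{equation}\label{eq:four}
f(T)x_0=\sum_{l=0}^3f_l(T)x_l .
\end{equation}

To prove (a), let $x_0,\dots,x_3$ be an orthonormal basis of $\bH^4$, and put $Tx_l:=x_l\,l$ and $f(l):=\iota_l$. Then $f(T)x_0=\sum_lx_l$ has norm $2$, which is the largest value allowed by Theorem \ref{thm:B}(b).

\emph{Step II.} Let $M>0$. In the complex space $L^2(-M,M)$, whose elements we extend $2M$--periodically, consider the functions
\[
u_m(t):=e^{|t|}e^{i\pi mt/M}\qquad(|t|\le M,\ m\in\mathbb Z).
\]
Let $E_d$ be the span of those with $|m|\le d$. Define $T_0$ on $E_d$ by $T_0u:=-iu'+i\operatorname{sgn}(t)u$, so that $T_0u_m=(\pi m/M)u_m$. Since $u(M)=u(-M)$ on $E_d$, we have $\im(u|T_0u)=\int\operatorname{sgn}(t)|u|^2dt$. Hence $\|T_0-T_0^*\|\le2$.

Moreover $\cos(MT_0)u_m=(-1)^mu_m$. So $\cos(MT_0)$ is the restriction to $E_d$ of the operator
\[
u(t)\mapsto e^{2|t|-M}u(t+M)\qquad(|t|\le M),
\]
whose norm is $e^M$. The union of the spaces $E_d$ is dense, so $\|\cos(MT_0)\|\to e^M$ as $d\to\infty$. For $\eta>0$, the entire function
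\[
g(z):=\frac{\cos(Mz)}{\cosh M}\,e^{-\eta(z^2+1)}
\]
has real Taylor coefficients, and $|g(z)|\le e^{-\eta(\re z)^2}$ for $|\im z|\le1$. Since $e^M/\cosh M\to2$, we can choose $M$, then $d$, then $\eta$ so that $2\|g(T_0)\|>C$.

Write $T_0$ as a complex matrix in an orthonormal basis, and let this matrix act on $\bH^{2d+1}$. This does not change the norms of $g(T_0)$ and $T_0-T_0^*$.

\emph{Step III.} For $R>0$, put
\[
T:=\bigoplus_{l=0}^3(T_0+lR),\qquad f(q):=\sum_{l=0}^3g(q-lR)\,\iota_l .
\]
The convex set $\{q\in\bH\mid|\im q|\le1\}$ contains $W(T)$, and on it $|f|\le1+3e^{-\eta R^2/4}$. Let $x_l$ be a unit vector of the $l$--th summand at which $g(T_0)$ attains its norm, and choose $L$ as in Step I. The four terms in \eqref{eq:four} are orthogonal, so $\|f(T)\|\ge2\|g(T_0)\|>C$. For large $R$, the strict inequality in (b) therefore holds for $f$. It then holds for a Taylor polynomial of $f$ of high degree.
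\end{proof}

\begin{corollary}\label{cor:K}
Let $R_\bH$ be the least constant such that
\[
\Big\|\sum_mc_mT^m\Big\|\le R_\bH\sup_{q\in W(T)}\Big|\sum_mc_mq^m\Big|
\]
for all square quaternionic matrices $T$ and all finite sequences $(c_m)$ in $\bH$. Then
\[
4\le R_\bH\le4+2\sqrt2 .
\]
If $W(T)$ is replaced by its convex hull, the least constant is $4$.
\end{corollary}

\begin{proof}
Taking adjoints and conjugates moves the coefficients to the right, and $W(T^*)=W(T)$. A left scalar multiplication is the usual left multiplication of coordinates in the basis inducing it. Finally, $\Sigma(T)\subset W(T)$ by Proposition \ref{prop:W}(a) and \eqref{eq:spec}. The statement thus follows from Theorem \ref{thm:B} and Proposition \ref{prop:sharp}(b).
\end{proof}

\begin{thebibliography}{99}

\bibitem{ACV} P.~{\AA}hag, R.~Czy\.z and J.~Virtanen, \emph{The complete Crouzeix conjecture in dimension three and the Clou\^atre--Ostermann--Ransford conjecture}, arXiv:2608.27346.

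\bibitem{ACK} D.~Alpay, F.~Colombo and D.~P.~Kimsey, \emph{The spectral theorem for quaternionic unbounded normal operators based on the $S$-spectrum}, J. Math. Phys. \textbf{57} (2016), 023503.

\bibitem{CDM} L.~Carvalho, C.~Diogo and S.~Mendes, \emph{S-spectrum and numerical range of a quaternionic operator}, J. Math. Anal. Appl. \textbf{519} (2023), 126834.

\bibitem{CSS} F.~Colombo, I.~Sabadini and D.~C.~Struppa, \emph{Noncommutative functional calculus}, Progress in Mathematics, vol.~289, Birkh\"auser, Basel, 2011.

\bibitem{Cr} M.~Crouzeix, \emph{Numerical range and functional calculus in Hilbert space}, J. Funct. Anal. \textbf{244} (2007), 668--690.

\bibitem{CG} M.~Crouzeix and A.~Greenbaum, \emph{Spectral sets: numerical range and beyond}, SIAM J. Matrix Anal. Appl. \textbf{40} (2019), 1087--1101.

\bibitem{CP} M.~Crouzeix and C.~Palencia, \emph{The numerical range is a $(1+\sqrt2)$-spectral set}, SIAM J. Matrix Anal. Appl. \textbf{38} (2017), 649--655.

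\bibitem{DD} B.~Delyon and F.~Delyon, \emph{Generalization of von Neumann's spectral sets and integral representation of operators}, Bull. Soc. Math. France \textbf{127} (1999), 25--41.

\bibitem{Ga} J.~Gantner, \emph{Operator theory on one-sided quaternionic linear spaces: intrinsic $S$-functional calculus and spectral operators}, Mem. Amer. Math. Soc. \textbf{267} (2020), no.~1297.

\bibitem{GMP} R.~Ghiloni, V.~Moretti and A.~Perotti, \emph{Continuous slice functional calculus in quaternionic Hilbert spaces}, Rev. Math. Phys. \textbf{25} (2013), 1350006.

\bibitem{GMP2} R.~Ghiloni, V.~Moretti and A.~Perotti, \emph{Spectral representations of normal operators in quaternionic Hilbert spaces via intertwining quaternionic PVMs}, Rev. Math. Phys. \textbf{29} (2017), 1750034.

\bibitem{HSX} Q.~Huo, I.~Sabadini and Z.~Xu, \emph{Decomposition structures and transfer maps for hypercomplex operator theory}, arXiv:2612.37022.

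\bibitem{Jin} S.~Jin, \emph{The numerical range is a 2-spectral set}, Preprints (2026), 202607.1919.

\bibitem{Kr} K.~Mahesh Krishna, \emph{Quaternionic Kittaneh numerical radius inequalities}, arXiv:2608.00020.

\bibitem{Looi} S.~Looi, \emph{A short proof of the complete Crouzeix inequality in dimension three}, arXiv:2611.01416.

\bibitem{LS} E.~Lorist and F.~L.~Schwenninger, \emph{A solution to Crouzeix's conjecture}, arXiv:2608.03841.

\bibitem{OAI} OpenAI, \emph{A direct proof of the complete Crouzeix inequality}, preprint (2026), github.com/openai/math.

\bibitem{PT} M.~Putinar and G.~Tsikalas, \emph{A general framework for universal bounds on the analytic functional calculus}, arXiv:2611.01503.

\bibitem{R1} W.~Rudin, \emph{Real and complex analysis}, third ed., McGraw-Hill, New York, 1987.

\bibitem{R2} W.~Rudin, \emph{Functional analysis}, second ed., McGraw-Hill, New York, 1991.

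\bibitem{ST} W.~So and R.~C.~Thompson, \emph{Convexity of the upper complex plane part of the numerical range of a quaternionic matrix}, Linear and Multilinear Algebra \textbf{41} (1996), 303--365.

\end{thebibliography}

\end{document}
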